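\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\cet}{\rangle}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Artificial point sources]{Artificial point sources in an unknown medium by one energy minimisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
{\it Kirpichnikova, Korpela, Lassas and Oksanen showed that the Neumann-to-Dirichlet map of a wave equation determines boundary sources whose waves focus, in the energy norm, near a point inside the unknown medium. We give a short proof of their theorem. It rests on conservation of energy, Tataru's unique continuation theorem and one penalised minimisation problem. The sources are smooth and are obtained from finite linear systems. The proof works as soon as the focusing time exceeds twice the largest distance to the boundary, and an example shows that this bound cannot be lowered.}

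\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $m\ge1$ with non-empty boundary, for instance a smooth bounded domain in $\R^m$. For a boundary source $f$, denote by $u^f$ the solution of
\begin{equation}\label{wave}
\begin{cases}
\p_t^2u+\A u=0\quad\text{in }M\times\R_+,\\
u|_{t=0}=0,\quad \p_tu|_{t=0}=0,\\
\p_\nu u|_{\p M\times\R_+}=f,
\end{cases}
\end{equation}
where $\A$ is the weighted Laplace operator \eqref{A}. The coefficients of $\A$ are unknown. The data are the boundary $(\p M,g|_{\p M})$ and the \emph{Neumann-to-Dirichlet map} $\Lambda f=u^f|_{\p M\times\R_+}$.

The task is to choose $f$, from the data alone, so that after a time $T$ the wave looks as if it had been emitted from an interior point $\hat x$. The model for such an \emph{artificial point source} is the Green's function $G=G(x,t;\hat x,T)$, defined by
\[
(\p_t^2+\A)G=\delta_{\hat x}(x)\delta_T(t),\qquad G|_{t<T}=0,\qquad \p_\nu G|_{\p M\times\R}=0 .
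\]
The point $\hat x$ is prescribed by its position on a normal geodesic $\gamma_{\hat z,\nu}$. We write $\tau_{\p M}(\hat z)$ for the critical distance \eqref{tau} on this geodesic, and
\[
r(M)=\max_{x\in M}d(x,\p M)\le\diam(M).
\]
We prove the main theorem of Kirpichnikova, Korpela, Lassas and Oksanen \cite[Thm.~1.1]{KKLO} in the following form.

\begin{theorem}\label{main}
Let $T>2r(M)$, $\hat z\in\p M$, $0<\hat t<T$ and $\hat x=\gamma_{\hat z,\nu}(\hat t)$. The boundary $(\p M,g|_{\p M})$ and the map $\Lambda$ on the time interval $(0,2T)$ determine sources $f_n(\alpha,k)\in C_0^\infty(\p M\times(0,T))$, $n,k\in\mathbb Z_+$, $\alpha>0$, with the following properties.

If $\hat t\le\tau_{\p M}(\hat z)$, there are neighbourhoods $\Omega_k$ of $\hat x$, shrinking to $\{\hat x\}$, such that
\begin{equation}\label{lim1}
\lim_{\alpha\to0^+}\lim_{n\to\infty}
\begin{pmatrix}u^{f_n(\alpha,k)}(T)\\ \p_tu^{f_n(\alpha,k)}(T)\end{pmatrix}
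=\begin{pmatrix}0\\ \vol(\Omega_k)^{-1}\one_{\Omega_k}\end{pmatrix}
\quad\text{in }H^1(M)\times L^2(M).
\end{equation}
For every $s>m/2$,
\begin{equation}\label{lim2}
\lim_{k\to\infty}\left(\lim_{\alpha\to0^+}\lim_{n\to\infty}
\begin{pmatrix}u^{f_n(\alpha,k)}(T)\\ \p_tu^{f_n(\alpha,k)}(T)\end{pmatrix}\right)
=\begin{pmatrix}0\\ \delta_{\hat x}\end{pmatrix}
\quad\text{in }H^{1-s}(M)\times H^{-s}(M),
\end{equation}
and for every $t>T$,
\begin{equation}\label{lim3}
\lim_{k\to\infty}\Big(\lim_{\alpha\to0^+}\lim_{n\to\infty}u^{f_n(\alpha,k)}(t)\Big)=G(\,\cdot\,,t;\hat x,T)
\quad\text{in }H^{1-s}(M),
\end{equation}
where the inner limits in \eqref{lim3} are taken in $H^1(M)$.

If $\hat t>\tau_{\p M}(\hat z)$, the left-hand sides of \eqref{lim1}--\eqref{lim3} are zero.
\end{theorem}

Let us compare this with the statement in \cite{KKLO}; we refer throughout to the arXiv version of September 2020. The theorem is printed there with the hypothesis $T>\frac12\diam(M)$, while its proof assumes $T>2\diam(M)$. With the printed hypothesis the statement is false: we show in Section \ref{sec:example} that on an interval no sources can satisfy \eqref{lim1} when $T\le\diam(M)=2r(M)$. Our hypothesis covers the whole range $T>2\diam(M)$ and is sharp on the interval. We also include the endpoint $\hat t=\tau_{\p M}(\hat z)$. The sources in \cite{KKLO} depend on a further parameter $\beta$, and that formulation follows by setting $f_n(\alpha,\beta,k)=f_n(\alpha,k)$.

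Two conventions are taken from the proof in \cite{KKLO}. Volumes and $\delta_{\hat x}$ refer to the measure of $L^2(M)$. Convergence ``in $H_0^1(M)$'' there means convergence in the $H^1$-norm, since the waves satisfy a Neumann condition and their traces need not vanish. We therefore write $H^1(M)$.

The proof in \cite{KKLO} develops the work of Bingham, Kurylev, Lassas and Siltanen \cite{BKLS} and of Dahl, Kirpichnikova and Lassas \cite{DKL}, which is based on the boundary control method \cite{B,BK,KKL}. It solves two Tikhonov problems, one inside the other. The first produces an indicator function, using the Blagovestchenskii identity for $L^2$ inner products of waves and local controllability. The second turns that function into a velocity. Trace regularity for non-smooth Neumann data is needed to justify the resulting operator equations, which are solved by a time reversal iteration.

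The present proof uses none of these steps. Consider waves with zero Neumann data, and among them the uniform motion $\ell(x,t)=t-T$. Of all such waves that vanish on a boundary set $\cB$, symmetric in time about $T$, the one nearest to $\ell$ in energy has zero displacement at time $T$. Its velocity is $0$ in the domain of influence of $\cB$ and $1$ elsewhere. Energy and boundary values can both be read from $\Lambda$, so one penalised problem gives the displacement and the velocity together. The iteration and the applications in \cite{KKLO} are not part of the theorem, and we do not discuss them.

Several ingredients come from earlier work. Cutting off a function by a minimisation over waves that are small on an observation set is an idea of Bosi, Kurylev and Lassas \cite{BoKL} and of Burago, Ivanov, Lassas and Lu \cite{BILL}, who work in $L^2$ with spectral data. Subtracting two domains of influence to isolate a point is done as in \cite{BKLS,DKL,KKLO}, and volumes were computed by testing against constants by Oksanen \cite{O}. Boundary formulas for the energy and for the mean of a wave appear in \cite{KKLO}, and energy projections are central to the scattering control of \cite{CHKU}. The difference of a retarded and an advanced solution, used in Lemma \ref{identities}, is the classical causal propagator. Lemma \ref{density} is the usual duality argument of Russell \cite{R}, compare \cite[Prop.~2]{DKL}. Our contribution is to combine these into a single problem in the energy space. As in all these works on the boundary control method, the one deep input is Tataru's theorem \cite{T}.

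Section \ref{sec:def} contains the definitions, the boundary identities and the controllability lemma. The minimisation problem is solved in Section \ref{sec:min}, and Theorem \ref{main} is proved in Section \ref{sec:focus}. Section \ref{sec:example} concerns the condition on $T$.

\section{Definitions}\label{sec:def}

\subsection{Manifold $M$}
The manifold and the metric are $C^\infty$-smooth, and all functions are real valued. Let $\mu\in C^\infty(M)$ be positive and let $\nu$ be the interior unit normal. We set
\begin{equation}\label{A}
\A v=-\mu^{-1}\operatorname{div}_g(\mu\nabla_gv),\qquad \p_\nu v=\mu\, g(\nu,\nabla_gv).
\end{equation}
Integrals over $M$, the volume $\vol$ and the inner product $\bra\cdot,\cdot\cet$ of $L^2(M)$ are taken with respect to $\mu\,dV_g$. On $\p M$ we use the known measure $dS_g$. Green's formula then reads
\begin{equation}\label{green}
\bra\A v,w\cet=\bra\nabla_gv,\nabla_gw\cet+\int_{\p M}(\p_\nu v)\,w\,dS_g .
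\end{equation}
We write $V=L^2(\p M\times(0,2T))$, and $\one_\Omega$ for the indicator function of a set $\Omega$. For $\sigma>0$, the space $H^{-\sigma}(M)$ is the dual of $H_0^\sigma(M)$.

\subsection{Travel time metric}
Let $d$ be the distance function of $(M,g)$. For $\Gamma\subset\p M$ and $s>0$ we use the open \emph{domain of influence}
\[
M(\Gamma,s)=\{x\in M:\ d(x,\Gamma)<s\}.
\]
Let $\gamma_{z,\nu}$ be the unit speed geodesic that leaves $z\in\p M$ in the direction $\nu$, and put
\begin{equation}\label{tau}
\tau_{\p M}(z)=\sup\{s>0:\ d(\gamma_{z,\nu}(s),\p M)=s\}.
\end{equation}
The equality in \eqref{tau} holds exactly when $s\le\tau_{\p M}(z)$. A shortest path from a point to $\p M$ is a geodesic that meets $\p M$ normally. Hence
\begin{equation}\label{nearest}
d(x,z)=d(x,\p M)=s\quad\Longleftrightarrow\quad x=\gamma_{z,\nu}(s)\text{ and }s\le\tau_{\p M}(z).
\end{equation}

\subsection{Free waves}
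Regard $\A$ as a non-negative selfadjoint operator in $L^2(M)$ with the Neumann condition, and let $S(t)=\sin(t\sqrt\A)/\sqrt\A$. A \emph{free wave} is a finite energy solution of the wave equation on $M\times\R$ with zero Neumann data, that is,
\[
w(t)=S'(t-T)w_0+S(t-T)w_1,\qquad (w_0,w_1)\in H^1(M)\times L^2(M).
\]
Free waves form a Hilbert space $\cH$, normed by their Cauchy data $(w_0,w_1)$ at time $T$. The functions $1$ and $\ell(x,t)=t-T$ belong to $\cH$.

We recall some standard facts. The space $\cH$ is invariant under time translations, and a free wave is determined by its Cauchy data at any one time. Mollifying in time shows that smooth free waves are dense in $\cH$. The map $w\mapsto w(t)$ is bounded from $\cH$ to $H^1(M)$, locally uniformly in $t$, so the boundary trace is bounded from $\cH$ to $V$. The \emph{energy form}
\[
E(v,w)=\bra\p_tv(t),\p_tw(t)\cet+\bra\nabla_gv(t),\nabla_gw(t)\cet,\qquad E(w)=E(w,w),
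\]
does not depend on $t$. In particular, $E(w,\ell)=\int_M\p_tw(t)$ for all $t$.

The energy vanishes only on constants. If $q$ is a continuous seminorm on $\cH$ with $q(1)>0$, then
\begin{equation}\label{norm}
(E(w)+q(w)^2)^{1/2}\quad\text{is an equivalent norm on }\cH .
\end{equation}
Indeed, if $c$ is the mean value of $w(T)$, then $\|w-c\|_\cH\le CE(w)^{1/2}$ by Poincar\'e's inequality, and $|c|\,q(1)\le q(w)+C\|w-c\|_\cH$.

We use the following known result.

\begin{proposition}\label{uc}
Let $\Gamma\subset\p M$ be open and non-empty, $t_0\in\R$ and $s>0$. A free wave $w$ vanishes on $\Gamma\times(t_0-s,t_0+s)$ if and only if $w(t_0)=\p_tw(t_0)=0$ almost everywhere in $M(\Gamma,s)$.
\end{proposition}

The ``if'' part is finite speed of propagation. The ``only if'' part is Tataru's unique continuation theorem \cite{T}, see \cite[Thm.~3.16]{KKL} or \cite[Prop.~1]{DKL}.

\subsection{Boundary identities}
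Let $Rf(x,t)=f(x,2T-t)$ be the time reversal. For $f\in C_0^\infty(\p M\times(0,T))$ the solutions $u^f$ and $u^{Rf}$ are smooth. We extend them by zero to negative times and define
\[
v^f(t)=u^f(t)-u^{Rf}(2T-t),\qquad Df=\Lambda f-R\Lambda Rf\in V .
\]

\begin{lemma}\label{identities}
The function $v^f$ is a free wave. It equals $u^f$ for $t\ge T$, and its trace on $\p M\times(0,2T)$ is $Df$. Moreover,
\begin{equation}\label{energy}
E(v^f,w)=\bra\p_tf,w\cet_V\quad\text{for all }w\in\cH,\qquad\quad
\bra v^f(T),1\cet=\bra f,\ell\cet_V .
\end{equation}
\end{lemma}

\begin{proof}
Both terms of $v^f$ solve the wave equation with Neumann data $f$, so $v^f$ is free. The second term vanishes for $t\ge T$, because $Rf$ is supported in $t>T$. The formula for the trace is the definition of $\Lambda$.

For a smooth free wave $w$, formula \eqref{green} gives
\[
\frac{d}{dt}\Big(\bra\p_tu^f,\p_tw\cet+\bra\nabla_gu^f,\nabla_gw\cet\Big)=-\int_{\p M}f\,\p_tw\,dS_g .
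\]
Integrating over $(0,T)$ and then by parts in $t$, we get the first identity in \eqref{energy}. It extends to $\cH$ by density. Similarly $\frac{d^2}{dt^2}\bra u^f,1\cet=-\int_{\p M}f\,dS_g$, and integrating twice gives the second identity.
\end{proof}

\subsection{Controllability for the wave equation}
Fix a sequence $e_1,e_2,\dots$ in $C_0^\infty(\p M\times(0,T))$ whose span is dense in this space for the $C^1$-norm. Its choice does not involve the medium.

\begin{lemma}\label{density}
If $T>2r(M)$, the waves $v^{e_j}$ span a dense subspace of $\cH$.
\end{lemma}

\begin{proof}
By \eqref{norm}, we may equip $\cH$ with the inner product
\[
E(v,w)+\bra v(T),1\cet\bra w(T),1\cet .
\]
Let $w$ be orthogonal to all $v^{e_j}$, and put $c=\bra w(T),1\cet$. By \eqref{energy},
\[
0=\bra\p_tf,w\cet_V+c\bra f,\ell\cet_V=\bra\p_tf,\,w-c\ell^2/2\cet_V
\]
for $f=e_j$, and hence for all $f\in C_0^\infty(\p M\times(0,T))$. Thus $w-c\ell^2/2$ is independent of $t$ on $\p M\times(0,T)$. For $0<h<T-2r(M)$, the free wave
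\[
w(t+h)-w(t)-ch(\ell(t)+h/2)
\]
therefore vanishes on $\p M\times(0,T-h)$. Since $M(\p M,(T-h)/2)=M$, it vanishes identically by Proposition \ref{uc}. Dividing by $h$ and letting $h\to0$, we find $\p_tw=c\ell$ on $M\times\R$. As $\int_M\p_tw(t)$ is independent of $t$, we have $c=0$. So $w$ is a stationary free wave, that is, a constant, and $c=0$ gives $w=0$.
\end{proof}

\section{Minimisation problem}\label{sec:min}

Let $T>2r(M)$. For non-empty open sets $\Gamma_j\subset\p M$ and numbers $0<s_j\le T$, $j=1,\dots,J$, put
\begin{equation}\label{BN}
\cB=\bigcup_{j=1}^J\Gamma_j\times(T-s_j,T+s_j),\qquad \cN=\bigcup_{j=1}^JM(\Gamma_j,s_j).
\end{equation}
For $\alpha>0$ we minimise
\[
E(v^f-\ell)+\alpha^{-1}\|v^f\|_{L^2(\cB)}^2
\]
over $f=\sum_{j=1}^nc_je_j$. By Lemma \ref{identities}, the normal equations are
\begin{equation}\label{system}
\sum_{j=1}^n\Big(\bra\p_te_i,De_j\cet_V+\alpha^{-1}\bra De_i,De_j\cet_{L^2(\cB)}\Big)c_j=-\bra e_i,1\cet_V,\qquad i=1,\dots,n.
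\end{equation}
This system involves only the data.

\begin{theorem}\label{cutoff}
The system \eqref{system} is solvable. Let $(c_j)$ be its solution of least Euclidean norm and put $a_n(\alpha)=\sum_{j=1}^nc_je_j$. Then
\[
\lim_{\alpha\to0^+}\lim_{n\to\infty}v^{a_n(\alpha)}=w_\cN\quad\text{in }\cH,
\]
where $w_\cN$ is the free wave with Cauchy data $(0,\one_{M\setminus\cN})$ at time $T$.
\end{theorem}

\begin{proof}
By \eqref{norm}, the inner product
\[
(v,w)_\alpha=E(v,w)+\alpha^{-1}\bra v,w\cet_{L^2(\cB)}
\]
defines an equivalent norm $\|\cdot\|_\alpha$ on $\cH$. By the Riesz representation theorem there is $w_\alpha\in\cH$ with
\[
(w_\alpha,v)_\alpha=E(v,\ell)=\int_M\p_tv(T),\qquad v\in\cH .
\]
By Lemma \ref{identities}, the system \eqref{system} says that $(v^f-w_\alpha,v^{e_i})_\alpha=0$ for $i\le n$, where $f=\sum_jc_je_j$. So it is solvable, and $v^{a_n(\alpha)}$ is the orthogonal projection of $w_\alpha$ onto the span of $v^{e_1},\dots,v^{e_n}$. By Lemma \ref{density}, $v^{a_n(\alpha)}\to w_\alpha$ as $n\to\infty$.

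It remains to show that $y_\alpha=w_\alpha-w_\cN\to0$ as $\alpha\to0$. By Proposition \ref{uc}, $w_\cN$ vanishes on $\cB$. Hence $(w_\cN,v)_\alpha=\int_{M\setminus\cN}\p_tv(T)$ for all $v\in\cH$. Subtracting this from the equation for $w_\alpha$ and taking $v=y_\alpha$, we obtain
\begin{equation}\label{key}
\|y_\alpha\|_\alpha^2=\int_\cN\p_ty_\alpha(T).
\end{equation}
The right-hand side is at most $\vol(M)^{1/2}\|y_\alpha\|_\alpha$. Thus, for $\alpha\le1$,
\[
\|y_\alpha\|_1^2\le\|y_\alpha\|_\alpha^2\le\vol(M),\qquad \|y_\alpha\|_{L^2(\cB)}^2\le\alpha\vol(M).
\]
So every sequence $\alpha_i\to0$ has a subsequence along which $y_{\alpha_i}$ converges weakly in $\cH$, and the limit $y$ vanishes on $\cB$. By Proposition \ref{uc}, $\p_ty(T)=0$ in $\cN$. Hence the right-hand side of \eqref{key} tends to zero along the subsequence, and so does $\|y_{\alpha_i}\|_1$. As the sequence was arbitrary, $y_\alpha\to0$ in $\cH$.
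\end{proof}

\section{Focusing of waves}\label{sec:focus}

Let $T$, $\hat z$, $\hat t$ and $\hat x$ be as in Theorem \ref{main}. Put $\ve_k=\min(\hat t,T-\hat t)/(2k)$, and let $\Gamma_k$ be the open ball in $(\p M,g|_{\p M})$ with centre $\hat z$ and radius $1/k$. The sets
\[
\Omega_k=M(\Gamma_k,\hat t+\ve_k)\setminus M(\p M,\hat t-\ve_k)
\]
form a decreasing sequence.

\begin{lemma}\label{shrink}
If $\hat t\le\tau_{\p M}(\hat z)$, each $\Omega_k$ is a neighbourhood of $\hat x$, and $\sup_{x\in\Omega_k}d(x,\hat x)\to0$. If $\hat t>\tau_{\p M}(\hat z)$, then $\Omega_k$ is empty for large $k$.
\end{lemma}

\begin{proof}
Any accumulation point $x$ of a sequence $x_k\in\Omega_k$ satisfies $d(x,\hat z)\le\hat t\le d(x,\p M)$. By \eqref{nearest}, this forces $x=\hat x$ and $\hat t\le\tau_{\p M}(\hat z)$. Since $M$ is compact, both the shrinking and the emptiness follow. Finally, if $\hat t\le\tau_{\p M}(\hat z)$, then $d(\hat x,\hat z)=d(\hat x,\p M)=\hat t$, so $\Omega_k$ contains the open ball of radius $\ve_k$ about $\hat x$.
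\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a_n(\alpha,k)$ and $\tilde a_n(\alpha,k)$ be the sources given by Theorem \ref{cutoff} for the sets
\[
\cB_k=\p M\times\{|t-T|<\hat t-\ve_k\},\qquad
\tilde\cB_k=\cB_k\cup\big(\Gamma_k\times\{|t-T|<\hat t+\ve_k\}\big).
\]
The corresponding sets in \eqref{BN} satisfy $\cN_k\subset\tilde\cN_k$ and $\tilde\cN_k\setminus\cN_k=\Omega_k$. So for $b_n(\alpha,k)=a_n(\alpha,k)-\tilde a_n(\alpha,k)$ we have
\begin{equation}\label{b}
\lim_{\alpha\to0^+}\lim_{n\to\infty}v^{b_n(\alpha,k)}(t)=S(t-T)\one_{\Omega_k},
\end{equation}
where the limits are taken in $\cH$. Pairing with $\ell$ in the energy form and using \eqref{energy}, we get
\[
\vol(\Omega_k)=-\lim_{\alpha\to0^+}\lim_{n\to\infty}\bra b_n(\alpha,k),1\cet_V .
\]
Thus the data determine the volumes. By Lemma \ref{shrink}, one of them is zero if and only if $\hat t>\tau_{\p M}(\hat z)$. In that case we take all $f_n(\alpha,k)=0$, which proves the last claim of the theorem. Otherwise we set
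\[
f_n(\alpha,k)=\frac{b_n(\alpha,k)}{\vol(\Omega_k)},\qquad \rho_k=\frac{\one_{\Omega_k}}{\vol(\Omega_k)} .
\]
Since $u^f=v^f$ for $t\ge T$, formula \eqref{b} gives \eqref{lim1}. It also shows that the inner limits in \eqref{lim3} exist in $H^1(M)$ and yield $S(t-T)\rho_k$.

Now let $k\to\infty$. It suffices to treat $m/2<s<(m+1)/2$, because the norms become weaker as $s$ grows. By the Sobolev embedding of $H^s(M)$ into a H\"older space,
\[
|\bra\rho_k,\phi\cet-\phi(\hat x)|\le C\sup_{x\in\Omega_k}d(x,\hat x)^{s-m/2}\,\|\phi\|_{H^s(M)} .
\]
By Lemma \ref{shrink}, $\rho_k\to\delta_{\hat x}$ in the norm of $(H^s(M))'$. This proves \eqref{lim2}.

For $\sigma\ge0$, let $X^\sigma$ be the domain of $(1+\A)^{\sigma/2}$ and let $X^{-\sigma}$ be its dual. If $\sigma-\frac12\notin\mathbb Z$, the inclusions
\[
H_0^\sigma(M)\subset X^\sigma\subset H^\sigma(M)
\]
are continuous. For even integers this is elliptic regularity, and the general case follows by interpolation \cite[Ch.~1, \S\S9, 11]{LM}. As $2s\notin\mathbb Z$, we conclude that $\rho_k\to\delta_{\hat x}$ in $X^{-s}$, and that $X^{1-s}$ maps continuously into $H^{1-s}(M)$. By the spectral theorem, $S(t-T):X^{-s}\to X^{1-s}$ is bounded. Therefore, for $t>T$,
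\[
S(t-T)\rho_k\to S(t-T)\delta_{\hat x}=G(\,\cdot\,,t;\hat x,T)\quad\text{in }H^{1-s}(M),
\]
which is \eqref{lim3}.
\end{proof}

\section{An example in $1+1$ dimensions}\label{sec:example}

Let $M=[0,L]$ with the Euclidean metric and $\mu=1$. Then $2r(M)=\diam(M)=L$, and the critical distance is $L/2$ at both endpoints.

\begin{proposition}
Let $0<T\le L$ and let $\Omega\subset M$ have positive measure. Then $(0,\vol(\Omega)^{-1}\one_\Omega)$ is not in the closure of
\[
\{(u^f(T),\p_tu^f(T)):\ f\in L^2(\p M\times\R_+)\}
\]
in $H^1(M)\times L^2(M)$.
\end{proposition}

\begin{proof}
For $z\in\{0,L\}$ put $F_z(t)=-\int_0^{\max(t,0)}f(z,t')\,dt'$. Up to time $L$ there are no reflections, so
\[
u^f(x,t)=F_0(t-x)+F_L(t+x-L),\qquad 0\le t\le L .
\]
Hence
\[
u^f(0,T)+u^f(L,T)=F_0(T)+F_L(T)=\int_0^L\p_tu^f(x,T)\,dx .
\]
The first and the last expression are continuous functionals of the Cauchy data in $H^1(M)\times L^2(M)$. At $(0,\vol(\Omega)^{-1}\one_\Omega)$ they take the values $0$ and $1$.
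\end{proof}

Taking $L/2<T\le L$ and $0<\hat t<L/2$, we see that \eqref{lim1} can fail under the hypothesis $T>\frac12\diam(M)$, whatever the sources and the neighbourhoods. Taking $T=L$ shows that the condition $T>2r(M)$ cannot be relaxed to $T\ge2r(M)$.

\end{document}
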